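\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand*{\Re}{\operatorname{Re}}
\renewcommand*{\Im}{\operatorname{Im}}
\newcommand*{\bbH}{\mathbf{H}}
\newcommand*{\bbR}{\mathbf{R}}
\newcommand*{\eps}{\varepsilon}

\title{Optimal H\"older regularity of Loewner traces\\ up to driving seminorm $2\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a driving function with $1/2$-H\"older seminorm at most $2\sqrt2$ generates a Loewner trace that is again $1/2$-H\"older in the capacity parametrisation. The constant $2\sqrt2$ is sharp. More precisely, for every seminorm $\sigma\le2\sqrt2$ the trace is H\"older continuous at positive times with the optimal exponent $1-\sigma^2/16$. Rohde and Viklund conjectured this exponent for all $\sigma<4$, and our result confirms their conjecture throughout the range where the exponent is at least $1/2$. It improves the bound $1-\pi^2\sigma^2/64$ of Schoug, Shekhar, and Viklund (2021).

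The proof uses a Lyapunov functional for the Loewner flow that is built from a Legendre transform of the driving function.
\end{abstract}

\section{Introduction}

The chordal Loewner equation encodes a growing family of hulls in the upper half-plane by a real driving function $\lambda$. The scale-invariant way to measure the size of $\lambda$ is the seminorm
\[ \|\lambda\|_{1/2}=\sup_{t_1\ne t_2}\frac{|\lambda(t_2)-\lambda(t_1)|}{|t_2-t_1|^{1/2}} . \]
Marshall and Rohde \cite{MR} showed that if this seminorm is small, then the hulls are traced by a simple curve $\gamma$, in fact by a quasislit. Lind \cite{Lind} proved that the sharp condition is $\|\lambda\|_{1/2}<4$.

How regular is $\gamma$ when $\|\lambda\|_{1/2}\le\sigma<4$? For Brownian driving functions the optimal H\"older exponent was found in \cite{JVL}, but the deterministic problem has remained open. The estimates of Rohde, Tran, and Zinsmeister \cite{RTZ} give a positive exponent for all $\sigma<4$, and the exponent $1-\sigma^2/4$ at positive times when $\sigma<2$. Schoug, Shekhar, and Viklund \cite{SSV} found explicit exponents for all $\sigma<4$, and obtained every exponent below $1-\pi^2\sigma^2/64$ when $\sigma<8/\pi$. In the other direction, the trace of $\lambda(t)=\sigma\sqrt{1-t}$ ends in a spiral \cite{KNK,LMR}, where its exponent is
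\[ \alpha=1-\frac{\sigma^2}{16} . \]
Rohde and Viklund conjectured that this spiral is the worst case (see \cite[Section 1.2]{SSV}). Our main result proves the conjecture whenever $\alpha\ge1/2$.

\begin{theorem}\label{th:trace}
Let $\sigma\le2\sqrt2$, and let $\lambda\colon[0,1]\to\bbR$ satisfy $\|\lambda\|_{1/2}\le\sigma$. Then its trace, parametrised by half-plane capacity, satisfies
\[ |\gamma(t_2)-\gamma(t_1)|\le C\,t_2^{1/2-\alpha}\,(t_2-t_1)^{\alpha},\qquad 0\le t_1<t_2\le1, \]
where $\alpha=1-\sigma^2/16$ and $C$ is an absolute constant. The exponent $\alpha$ is optimal.
\end{theorem}

In particular, this decides when the trace is guaranteed to be as regular as its driving function. The bound of \cite{SSV} reaches the exponent $1/2$ only up to $\sigma=4\sqrt2/\pi\approx1.80$.

\begin{corollary}\label{co:threshold}
Let $\sigma<4$. The traces of all driving functions with $\|\lambda\|_{1/2}\le\sigma$ are $1/2$-H\"older on $[0,1]$ if and only if $\sigma\le2\sqrt2$.
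\end{corollary}

These statements follow from an estimate for the uniformising maps $\hat f_t\colon\bbH\to\bbH\setminus\gamma[0,t]$, centred so that $0$ is sent to the tip.

\begin{theorem}\label{th:map}
Under the assumptions of Theorem \ref{th:trace}, for all $t\in[0,1]$ and $y>0$,
\[ |\hat f_t'(iy)|\le e^2\left(\frac{y}{\sqrt{y^2+t/2}}\right)^{1-\sigma^2/8} . \]
\end{theorem}

\begin{remark}
Summing Theorem \ref{th:trace} over a partition shows that $\gamma$ has finite $1/\alpha$-variation on $[0,1]$. Its Hausdorff dimension is therefore at most $16/(16-\sigma^2)$. This improves the bound $1+\pi^2\sigma^2/64+O(\sigma^4)$ from \cite{SSV}.
\end{remark}

\begin{remark}
We do not prove the conjecture for $2\sqrt2<\sigma<4$. Several of our inequalities are obtained by interpolating between $\sigma=0$ and $\sigma=2\sqrt2$, and the argument is limited to this range.
\end{remark}

As in \cite{RTZ,SSV}, we write $\log|\hat f_t'(iy)|$ as an integral along the reverse Loewner flow. The integrand depends only on the angle at which the flow is seen from the driving point. In \cite{SSV} this angle is bounded pointwise, and the authors note that a sharp exponent should require control of its average. We show that, up to an additive constant, the integral never exceeds its value for the spiral.

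Here is an outline of the argument. The past of the driving function confines its future below a concave envelope. From the Legendre transform of this envelope we build a functional that bounds how much the integral can still gain over the spiral. It plays the role of a storage function in control theory \cite{Willems}. This works directly as long as the flow stays on one side of the driving point. When it changes sides, the functional has to be modified or restarted, which has a cost. However, the H\"older condition forces each change of sides to take a definite amount of time, and during this time the integral loses against the spiral. Most of the work goes into showing that this loss covers the cost.

In Section \ref{se:prelim} we normalise the flow and estimate the time that its angle needs to cross an interval. Section \ref{se:map} contains the construction of the functional and the proof of Theorem \ref{th:map}. In Section \ref{se:trace} we deduce Theorem \ref{th:trace} and Corollary \ref{co:threshold}.

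\subsection*{Notation}

The upper half-plane is $\bbH$. We put $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. The symbol $\lesssim$ denotes an inequality up to an absolute constant.

The upper left Dini derivative is $D^-f(s)=\limsup_{h\searrow0}(f(s)-f(s-h))/h$. Recall that if $f$ is continuous and $D^-f$ is bounded above outside a finite set, then $f(s_2)-f(s_1)\le\int_{s_1}^{s_2}D^-f\,ds$.

\section{Preliminaries}
\label{se:prelim}

\subsection{Loewner chains}

We refer to \cite[Chapter 4]{Lawler} for background. The Loewner chain driven by $\lambda$ is the solution of
\[ \partial_tg_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z , \]
and $\hat f_t(w)=g_t^{-1}(w+\lambda(t))$. We use the following result of \cite{MR,Lind}. If $\|\lambda\|_{1/2}<4$, then $\gamma(t)=\lim_{y\searrow0}\hat f_t(iy)$ defines a simple curve with $\gamma(t)\in\bbH$ for $t>0$, and the domain of $g_t$ is $\bbH\setminus\gamma[0,t]$. The equation also gives
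\begin{equation}\label{eq:hull}
|\Re\gamma(t)-\lambda(0)|\le\|\lambda\|_{1/2}\sqrt t,\qquad \Im\gamma(t)\le2\sqrt t .
\end{equation}

Fix $t>0$ and $y>0$, and let $U_r=\lambda(t-r)-\lambda(t)$ for $r\in[0,t]$. The reverse flow $\partial_rh_r=-2/(h_r-U_r)$, $h_0(z)=z$, satisfies $\hat f_t=h_t+\lambda(t)$. With $X_r=U_r-\Re h_r(iy)$ and $Y_r=\Im h_r(iy)$ we have (cf.\ \cite[Section 2]{SSV})
\begin{equation}\label{eq:reverse}
\partial_rh_r(iy)=\frac{2(X_r+iY_r)}{X_r^2+Y_r^2},\qquad
\log|\hat f_t'(iy)|=\int_0^t\frac{X_r^2-Y_r^2}{X_r^2+Y_r^2}\,d\log Y_r .
\end{equation}

\subsection{Parametrisation by height}

Until the end of Section \ref{se:map} we assume $\|\lambda\|_{1/2}\le\sigma$ with $0<\sigma\le2\sqrt2$. (For $\sigma=0$ our results are immediate from the explicit solution.) Set
\[ k=\frac{\sigma^2}{16},\qquad \beta=\frac{k}{1-k},\qquad \theta=2k . \]
Then $0<\beta\le\theta\le1$, and
\begin{equation}\label{eq:param}
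1-\theta=\frac{1-\beta}{1+\beta},\qquad \theta-\beta=\beta(1-\theta),\qquad \theta(1-\beta)=2\beta(1-\theta).
\end{equation}

We use $s=\log Y_r$ as the time variable. It runs from $s_0=\log y$ to $\log Y_t$. Define the functions of $s$
\[ v=\frac{X_r}{\sqrt\beta\,Y_r},\qquad x=\frac{\Re h_r(iy)}{\sqrt\beta},\qquad u=\frac{U_r}{\sqrt\beta},\qquad \tau=4(1-k)r , \]
and
\[ b=1-k+kv^2,\qquad q=\frac{v^2}{b}-1=\frac{1-1/b}{\beta}=\frac{v^2-1}{1+\beta v^2} . \]
The normalisation is chosen so that the spiral corresponds to $v\equiv1$ and $q\equiv0$. Note that $b\ge1/2$ and $2\beta b=\theta(1+\beta v^2)$. The function $v$ is continuous, $v(s_0)=0$, and \eqref{eq:reverse} gives
\begin{equation}\label{eq:system}
u=x+ve^s,\qquad x'=ve^s,\qquad \tau'=2be^{2s} .
\end{equation}
The H\"older condition becomes
\begin{equation}\label{eq:holder}
|u(s_2)-u(s_1)|\le2\sqrt{\tau(s_2)-\tau(s_1)},\qquad s_1\le s_2 .
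\end{equation}
Since $X^2/(X^2+Y^2)=kv^2/b$, we also have
\begin{equation}\label{eq:derivative}
\log|\hat f_t'(iy)|=(1-2k)\log\frac{y}{Y_t}+2k\,I(\log Y_t),\qquad\text{where } I(s)=\int_{s_0}^sq .
\end{equation}
Our goal is the following bound.

\begin{proposition}\label{pr:main}
We have $I(s)\le2$ for all $s$.
\end{proposition}

For a fixed time $s_1$ and $s\ge s_1$, let
\[ p=(x(s)-u(s_1))e^{-s},\qquad \ell=(\tau(s)-\tau(s_1))e^{-2s} . \]
Then $p(s_1)=-v(s_1)$, $\ell(s_1)=0$, and
\begin{equation}\label{eq:onepoint}
p'=v-p,\qquad \ell'=2b-2\ell,\qquad |p+v|\le2\sqrt\ell .
\end{equation}

\begin{lemma}\label{le:apriori}
We have $|v|\le5/2$. Consequently $b\le29/8$ and $Y_t^2\ge y^2+t/2$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider an interval starting at a zero $s_1$ of $v$ on which $v\ge0$. There $p\ge0$. The function $Z=\ell-2p-1$ starts at $-1$ and satisfies
\[ Z'=2b-2v-2(1+p+Z) . \]
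From $v\le2\sqrt\ell-p$ and $2\sqrt\ell\le\min(1+\ell,\,2+\ell/2)$ we get
\[ v-1\le1+p+Z\qquad\text{and}\qquad v-1\le(3+Z)/2 . \]
Suppose $0\le Z\le1$. If $v\le1$, then $b\le1$ and $Z'\le0$. If $v>1$, then $2b-2v\le(v-1)^2\le2(1+p+Z)$, and again $Z'\le0$. Hence $Z\le0$ throughout, and so $v\le5/2$. The last claim follows from $2t\le4(1-k)t\le\frac{29}{8}(Y_t^2-y^2)$.
\end{proof}

\subsection{Crossing estimates}

We say that $v$ \emph{crosses from $v_1$ to $v_2$} on an interval $J$ if there are $s_1<s_2$ in $J$ with $v(s_1)=v_1$ and $v(s_2)=v_2$. These times can always be chosen so that $v$ lies strictly between $v_1$ and $v_2$ on $(s_1,s_2)$.

\begin{lemma}\label{le:crossing}
Let $s_1<s_2$, $v_i=v(s_i)$, and $K=e^{s_2-s_1}$.
\begin{enumerate}
\item[(i)] For $0<\rho\le3/5$ and either choice of sign,
\[ \int_{s_1}^{s_2}(2b\mp2\rho v)\,ds\ge\pm\rho(v_2-v_1)-c(\rho),\qquad\text{where } c(\rho)=\rho^2+\tfrac13\rho^4+\tfrac23\rho^6 . \]
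\item[(ii)] If $0\le v_1\le v\le1$ on $[s_1,s_2]$, then $(v_2-v_1)^2/4\le1-K^{-2}\le2(s_2-s_1)$.
\item[(iii)] Suppose $|v|\le1$ on $[s_1,s_2]$ and $v_1=1$. If $v_2=-2/5$, or if $v_2=1$ and $v$ has a zero in $[s_1,s_2]$, then $K^2\ge7/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integrating \eqref{eq:onepoint} over $[s_1,s_2]$ gives
\[ v_2-v_1+2\int v=(p+v)(s_2)+\int(p+v),\qquad \int2b=\ell(s_2)+2\int\ell . \]
Therefore
\begin{align*}
\int(2b\mp2\rho v)\mp\rho(v_2-v_1)&\ge\ell(s_2)-2\rho\sqrt{\ell(s_2)}+2\int(\ell-\rho\sqrt\ell)\\
&\ge-\rho^2-2\int(\rho\sqrt\ell-\ell)_+ .
\end{align*}
Since $\ell'\ge1-2\ell$ and $\rho^2<1/2$, the function $\ell$ increases through $[0,\rho^2]$ and never returns. Substituting $w=\sqrt\ell$, we find
\[ 2\int(\rho\sqrt\ell-\ell)_+\,ds\le4\int_0^\rho\frac{w^2(\rho-w)}{1-2w^2}\,dw\le\frac{\rho^4}{3}+\frac{4\rho^6}{15}+\frac{2\rho^8}{7(1-2\rho^2)}\le\frac{\rho^4}{3}+\frac{2\rho^6}{3} . \]

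(ii) Here $b\le1$, so $\tau(s_2)-\tau(s_1)\le e^{2s_2}-e^{2s_1}$. By \eqref{eq:system} we have $u(s_2)-u(s_1)\ge(v_2-v_1)e^{s_2}$. Now apply \eqref{eq:holder}.

(iii) In the same way, $v\le1$ gives $2-(1+v_2)K\le2\sqrt{K^2-1}$. For $v_2=-2/5$ this forces $K^2\ge7/5$, and for $v_2=0$ it forces $K^2\ge11/10$. By (ii), a subsequent crossing from $0$ to $1$ multiplies $K^2$ by at least $4/3$.
\end{proof}

In Section \ref{se:map} the rate of loss during a crossing will be given by the function
\[ H(v)=\theta A(v)+(1-\theta)\,v_+(1-v),\qquad -\tfrac25\le v\le1, \]
where
\[ A(v)=\begin{cases}\dfrac{1-v^2}{1+v^2}-\dfrac{1-v}{2(1+v)}&\text{for } v\ge0,\\[3mm]
(1-v^2)\Big(\dfrac{(1+v)^2}{2}-\dfrac{v^2}{1+v^2}\Big)&\text{for } v\le0 .\end{cases} \]
We set $H(v)=0$ for $v<-2/5$. Then $H\ge0$.

\begin{lemma}\label{le:loss}
Suppose $|v|\le1$ on an interval $J$.
\begin{enumerate}
\item[(a)] If $v$ crosses from $2/3$ to $-2/3$ on $J$, then $\int_Jq\le-1/18$.
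\item[(b)] If $v$ crosses from $1/2$ to $0$ on $J$, then $\int_JH(v)\ge0.0176\,\beta$.
\item[(c)] If $v$ crosses from $0$ to $1$ on $J$, then $\int_JH(v)\ge0.056\,\beta$.
\item[(d)] If $v$ crosses from $-2/5$ to $1$ on $J$, then $\int_JH(v)\ge0.056\,\beta+0.036\,\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $q\le0$ on $J$. For $|v|\le2/3$ we have $(1+\beta v^2)b=(1+\beta v^2)^2/(1+\beta)\le1.1$. Hence $(1+\beta v^2)(2b+v)\le10/3$ and $-q\ge(2b+v)/6$. Lemma \ref{le:crossing}(i) with $\rho=1/2$ yields $-\int_Jq\ge\frac16(\frac23-\frac9{32})>\frac1{18}$.

(b) Both terms in the definition of $A$ are concave on $[0,1/\sqrt3]$. So for $0\le v\le1/2$ we have $A(v)\ge\min(A(0),A(1/2))=13/30$, while $\beta(2b+v/2)\le3\theta/2$. Thus $H\ge\frac{13}{45}\beta(2b+v/2)$. Lemma \ref{le:crossing}(i) with $\rho=1/4$ gives the claim, since $\frac{13}{45}(\frac18-c(\frac14))>0.0176$.

For (c) and (d) we superpose crossings of nested intervals. Let
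\[ M(v)=\min\big\{0.21+0.525v,\ 0.21,\ 0.45(1-v)\big\}_+,\qquad N(j)=\tfrac53j+3j^2 . \]

\textbf{Step 1.} We show that
\begin{equation}\label{eq:minorant}
(1+v^2)N(M(v))-2vM(v)\le A(v),\qquad -\tfrac25\le v\le1 .
\end{equation}
On $[0,8/15]$ the left side equals $0.4823(1+v^2)-0.42v$, which is convex, while $A$ is concave. It suffices to check the endpoints. At $0$ the inequality reads $0.4823\le0.5$. At $8/15$ the left side is below $0.396$ and the right side is above $0.404$.

On $[8/15,1)$ divide both sides by $1-v$. The left side then has derivative $-1.8225v^2+2.715v-1.5075\le-0.49$. The right side has derivative
\[ \frac{1-2v-v^2}{(1+v^2)^2}+\frac1{2(1+v)^2}\ge-\frac12+\frac18 . \]
So the inequality propagates from $8/15$.

For $v=-w$ with $0\le w\le2/5$, expanding shows that the right side minus the left side is at least
\[ 0.0177+0.116w-1.26w^2+2.53w^3\ge0.0177-0.041w>0 . \]
Here we used $1.26w^2\le0.157w+2.53w^3$. This proves \eqref{eq:minorant}.

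\textbf{Step 2.} Abbreviate $M=M(v)$ and $N=N(M(v))$. By \eqref{eq:param},
\[ \beta(2bN-2vM)=\theta\big[(1+v^2)N-2vM\big]+2\beta(1-\theta)\,v(M-vN). \]
The last term is non-positive for $v\le0$. For $v\ge0$ we have $M-vN\le M(1-v)\le(1-v)/4$. Hence
\begin{equation}\label{eq:Hlower}
H(v)\ge\beta(2bN-2vM)+(1-\theta)(1-\beta/2)\,v_+(1-v).
\end{equation}

\textbf{Step 3.} For $0<j<0.21$, let $w(j)$ be the length of the interval $\{M>j\}$. In case (c) we first intersect this interval with $(0,1)$. The function $v$ crosses it upwards. Apply Lemma \ref{le:crossing}(i) with $\rho=1/N'(j)\le3/5$ and divide by $\rho$. Since $2bN'(j)-2v\ge0$ on $J$, we get
\[ \int_J(2bN'(j)-2v)\,1_{M(v)>j}\,ds\ge w(j)-c(\rho)/\rho . \]
Now integrate over $j$. The left side becomes $\int_J(2bN-2vM)\,ds$. The integral of $w(j)$ is $0.161$ in case (c) and $0.203$ in case (d). With $\rho_1=1/N'(0.21)=0.6/1.756$,
\[ \int_0^{0.21}\frac{c(\rho)}{\rho}\,dj=\frac16\left[\log\rho+\frac{\rho^2}{6}+\frac{\rho^4}{6}\right]_{\rho_1}^{0.6}<0.1041 . \]
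Together with \eqref{eq:Hlower}, this proves (c).

For (d) we also use the second term of \eqref{eq:Hlower}. For $0<j<1/4$, the interval $\{v(1-v)>j\}$ has length $\sqrt{1-4j}$, so Lemma \ref{le:crossing}(ii) gives
\[ \int_Jv_+(1-v)\,ds\ge\int_0^{1/4}\frac{1-4j}{8}\,dj=\frac1{64} . \]
It remains to check that
\[ 0.0989\beta+\tfrac1{64}(1-\theta)(1-\beta/2)-0.056\beta-0.036\theta\ge0 . \]
By \eqref{eq:param}, the left side multiplied by $1+\beta$ is at least $0.05\beta^2-0.053\beta+0.015$. This polynomial has negative discriminant.
\end{proof}

\section{Regularity of the uniformising maps at the tip}
\label{se:map}

\subsection{Setup}

A \emph{frame} on a time interval $J$ consists of a base time $s_*\le\min J$ and a positive continuous function $R$ on $J$ such that
\[ T(s):=R(s)e^{2s}\ge\tau(s)-\tau(s_*) . \]
We let $R$ evolve in one of two ways, each of which preserves this inequality.
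\begin{itemize}
\item The frame is \emph{running} if $T'=\tau'$, that is, $R'=2(b-R)$.
\item The frame is \emph{frozen} if $R\equiv1$. This is used only while $|v|\le1$.
\end{itemize}
By Lemma \ref{le:apriori}, the bound $R\le29/8$ is preserved as well. All our frames will satisfy it.

For $m,n\ge0$ define
\[ \Lambda_s(m)=\min_{s_*\le s_1\le s}\big[u(s_1)+m(\tau(s)-\tau(s_1))\big],\qquad L_s(n)=\int_0^{n/\sqrt{T(s)}}\big(\Lambda_s(m)-x(s)\big)\,dm . \]
Write $\xi=v/\sqrt R$. Taking $s_1=s$ gives $\Lambda_s(m)\le u(s)$, and \eqref{eq:holder} gives $\Lambda_s(m)\ge u(s)+\min_{0\le w\le T}(mw-2\sqrt w)$. Therefore
\begin{equation}\label{eq:slope}
\xi-\omega(n)\le\partial_nL_s(n)\le\xi,\qquad\text{where }\omega(n)=\begin{cases}2-n,&n\le1,\\1/n,&n\ge1.\end{cases}
\end{equation}

A \emph{profile} is a function $\varphi\in C^1[0,\infty)$ with $\varphi'(n)=1/n-n$ for $n\ge1$. To each profile we associate the functional
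\[ V^\varphi(s)=\max_{n\ge0}\big[L_s(n)+\varphi(n)\big] . \]
By \eqref{eq:slope} the maximum is attained in a locally bounded range of $n$, and $V^\varphi$ is continuous.

\begin{lemma}\label{le:envelope}
Let $n$ be a maximiser at time $s$. Then
\begin{equation}\label{eq:maximiser}
\xi\le\omega(n)-\varphi'(n),\qquad\text{and}\qquad \xi\ge-\varphi'(n)\ \text{ if }n>0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:rate}
D^-V^\varphi\le\begin{cases}(n^2+n\varphi'(n))\,b/R-n\xi&\text{in a running frame},\\ n^2b+n\varphi'(n)-nv&\text{in a frozen frame}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
At a maximiser we have $\partial_nL_s+\varphi'\le0$, with equality if $n>0$. With \eqref{eq:slope} this gives \eqref{eq:maximiser}.

Keep $m=n/\sqrt{T(s)}$ fixed, and use $m\sqrt{T(s-h)}$ as a competitor at time $s-h$. For every $\tilde m\ge0$ we have $\Lambda_s(\tilde m)\le\Lambda_{s-h}(\tilde m)+\tilde m(\tau(s)-\tau(s-h))$. Hence
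\[ D^-V^\varphi\le\frac{m^2}{2}\tau'-mx'+n\varphi'(n)\frac{T'}{2T}, \]
and \eqref{eq:rate} follows from \eqref{eq:system}.
\end{proof}

We will add to $V^\varphi$ the correction
\[ \eta=\eta(R)=\frac{1}{2\beta}\Big(\log R+\frac1R-1\Big)\ge0 . \]
With the abbreviations
\[ a=1-\frac bR,\qquad d=\xi^2-\frac bR=\frac{b-1}{\beta R},\qquad \eps=1-\frac1R, \]
a running frame satisfies $R'=-2Ra$ and $\partial_s\eta=-\eps a/\beta$. Since $q-d=a(1-1/b)/\beta$, this gives the identity
\begin{equation}\label{eq:identity}
q+\partial_s\eta=d-\frac{a^2}{\beta b} .
\end{equation}

Our first two profiles are
\[ \varphi_0(n)=\begin{cases}n-n^2/2,&n\le1,\\1+\log n-n^2/2,&n\ge1,\end{cases}\qquad \psi(n)=\varphi_0(n)-\tfrac12(1-n)_+^2 . \]
We write $W=V^{\varphi_0}$ and $V=V^\psi$. Clearly $W\ge V$, and taking $n=0$ shows $W\ge0$ and $V\ge-1/2$.

\subsection{Warmup: No change of sign}

Suppose that $v\ge0$ and the frame is running. We have $\omega(n)-\psi'(n)=n$, so a maximiser for $V$ satisfies $n\ge\xi$. Also $n^2+n\psi'(n)\le1$. Thus \eqref{eq:rate} gives
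\begin{equation}\label{eq:Vrate}
D^-V\le b/R-\xi^2=-d .
\end{equation}
By \eqref{eq:identity}, the function $I+\eta+V$ is non-increasing.

If $v\ge0$ at all times, we can take $s_*=s_0$ and $R(s_0)=1$. Then $V(s_0)=1/2$, and we obtain $I\le1$. This proves Proposition \ref{pr:main} when $v$ does not change sign. In general we cannot afford to lose a constant at every change of sign, and the rest of this section removes that loss.

\subsection{Intervals of constant sign}

The functional $W$ is non-negative, but it does not satisfy \eqref{eq:Vrate}. The term $a^2/(\beta b)$ in \eqref{eq:identity} allows us to interpolate between $V$ and $W$.

\begin{lemma}\label{le:block}
Suppose that $v\ge0$ on $[s_1,s_2]$ and the frame is running. Let $B=(I+\eta+W)(s_1)$. Then $I\le B+1$ on $[s_1,s_2]$. If $v(s_2)=1$, then in addition the following hold.
\begin{enumerate}
\item[(i)] $I(s_2)\le B+0.056\,\beta$.
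\item[(ii)] Let $\delta=(R(s_2)-1)_+$. After replacing $R(s_2)$ by $1+\delta$, we have
\[ (I+\eta+W)(s_2)\le B+\frac\beta{16}+\frac{\beta\delta}{32} . \]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $z=(1-\xi^2)_+$. We claim that
\begin{equation}\label{eq:W}
D^-W\le d_-,\qquad W-V\le z/2 .
\end{equation}
Let $n$ be a maximiser for $W$. If $n\ge1$, then $W=V$, and $D^-W\le-d$ as in \eqref{eq:Vrate}.

If $n<1$, then $\xi\le1$ by \eqref{eq:maximiser}, and $D^-W\le n(b/R-\xi)\le-nd$. When $\xi\le n$ we have $W-V\le(1-n)^2/2\le z/2$. When $n<\xi$ we use $\xi$ as a competitor for $V$. By \eqref{eq:slope}, the slope of $L_s+\varphi_0$ on $[0,1]$ is at least $\xi-1$, so
\[ W-V\le\xi(1-\xi)+(1-\xi)^2/2=z/2 . \]

\textbf{Step 2.} Let $Q=(1+\max(R,1))/2$ and
\[ S=\eta+\max_{0\le\nu\le1}\Big[(1-\nu)V+\nu W-\frac{\beta Q\nu^2}{16}\Big] . \]
We show that $I+S$ is non-increasing. By \eqref{eq:W}, the optimal $\nu$ satisfies $\nu\le4z/(\beta Q)$. Combining \eqref{eq:identity}, \eqref{eq:Vrate}, and \eqref{eq:W} gives
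\[ D^-(I+S)\le\nu d_++\frac{\beta\nu^2Ra_+}{16}\,1_{R\ge1}-\frac{a^2}{\beta b} . \]
This is non-positive if $z=0$, so assume $z>0$.

If $v\le1$, then $d_+=0$, and we may assume $R\ge1$. Then $b\le1$ and $a=1-(1-k)/R-k\xi^2\ge kz$, so $a/(\beta b)\ge z/2$. On the other hand $\beta\nu^2R/16\le zR/(4Q)\le z/2$. Hence $D^-(I+S)\le0$.

If $v>1$, then $R>1$, $d>0$, and $a=z+d$. Put $\zeta=Rz/Q$. Since
\[ 2b=(1+\beta Rd)+(R-Ra)\le2Q-Rz , \]
we have $b/Q\le1-\zeta/2$. Therefore
\[ \beta b\Big(\nu d+\frac{\beta\nu^2Ra}{16}\Big)\le\frac bQ\,z\,\big((4+\zeta)a-4z\big)\le\Big(1-\frac\zeta2\Big)\Big(1+\frac\zeta4\Big)^2a^2\le a^2 , \]
and again $D^-(I+S)\le0$.

\textbf{Step 3.} Since $S\le\eta+W$, we get $I+S\le B$ on $[s_1,s_2]$. The choice $\nu=1$ shows $S\ge\eta+W-\beta Q/16$. This gives $I\le B+1$, and it gives (ii) when $R(s_2)\ge1$.

Now work at time $s_2$ with $v=1$. Suppose $R\ge1$. Then $z=\eps$, $\delta=\eps+\eps^2+R\eps^3$, and $\eta\ge(\eps^2/4+\eps^3/6)/\beta$. The choice $\nu=4/5$ gives
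\[ S\ge\eta-\frac\eps{10}-\frac\beta{25}-\frac{\beta\delta}{50}\ge\frac{0.23\,\eps^2}{\beta}-0.12\,\eps-0.04\,\beta\ge-0.056\,\beta , \]
which proves (i).

Suppose finally that $R<1$. Then $z=0$ and $S=\eta+V=\eta+W\ge0$, so (i) holds. After $R$ is replaced by $1$, the new value of $\eta+W$ is $\max_n[L(n\sqrt R)+\varphi_0(n)]$, where $L$ and $R$ refer to the old frame. By \eqref{eq:slope} in the new frame, the bracket is non-decreasing on $[0,1]$, so we may take $n\ge1$. We have $\psi(w)\ge1+\log w-w^2/2$ for all $w>0$. Hence, for $n\ge1$,
\[ \psi(n\sqrt R)+\eta(R)-\varphi_0(n)\ge\tfrac12(1/R-R)+\log R\ge0 . \]
So the new value of $\eta+W$ is at most $S$, and (ii) follows.
\end{proof}

\subsection{Changes of sign}

For $v<-2/5$ we need a third profile. The function
\[ n_*(w)=(1-w)\big(1-\theta(w-\tfrac25)_+\big),\qquad 0\le w\le1, \]
decreases strictly from $1$ to $0$. Let $\varphi_1$ be the profile with $\varphi_1(0)=0$ and $\varphi_1'(n_*(w))=w$. Then $\varphi_1'\le\varphi_0'$. Since $\int_0^1(1-w-n_*(w))\,dw=0.036\,\theta$, we have
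\begin{equation}\label{eq:compare}
V^{\varphi_1}\le W\le V^{\varphi_1}+0.036\,\theta .
\end{equation}

\begin{lemma}\label{le:passage}
Suppose that $|v|\le1$, and that the frame is either frozen, or running with $R\ge1$. In particular $\partial_s\eta\le0$.
\begin{enumerate}
\item[(i)] If $v\ge-2/5$ and $\varphi\in\{\varphi_0,\varphi_1\}$, then $D^-(I+V^\varphi)\le-H(v)$.
\item[(ii)] If $v<-2/5$, and either the frame is frozen or $v\ge-2/3$, then $D^-(I+\eta+V^{\varphi_1})\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be a maximiser. By \eqref{eq:maximiser}, either $n\le\min(1,1+\xi)$, or $n>1$ and $\xi>0$.

(i) Let $P(j)=q+j(1-v)-j^2(1-b)$. We first show that
\begin{equation}\label{eq:P}
D^-(I+V^\varphi)\le\max\{P(j)\mid 0\le j\le\min(1,1+v)\} .
\end{equation}
In a frozen frame, \eqref{eq:rate} bounds the left side by $P(\min(n,1))$. In a running frame it gives the bound $q+\min(n,1)(b/R-\xi)$. For $v\ge0$ this is at most $q+(b-v)_+=\max(P(0),P(1))$. For $v=-w<0$ it is at most
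\[ q+(1-w\rho)(b\rho^2+w\rho),\qquad \rho=R^{-1/2} . \]
Since $w\le1/2$, this expression increases in $\rho\in[0,1]$, and its value at $\rho=1$ is at most $P(1-w)$. This proves \eqref{eq:P}.

For fixed $j$ and $v$, the quantity $P(j)$ is convex in $k$, because $b$ is affine in $k$. At $k=0$ and $k=1/2$ it equals, respectively,
\[ -(1-v)(1+v-j)\qquad\text{and}\qquad-(1-v)\Big(\frac{1+v}{1+v^2}-j+\frac{1+v}{2}j^2\Big) . \]
In the range of \eqref{eq:P} the first value is at most $-v_+(1-v)$. The second is at most $-A(v)$, which is its value at $j=1/(1+v)$ for $v\ge0$ and at $j=1+v$ for $v\le0$. So $P(j)\le-H(v)$.

(ii) \textbf{Frozen frame.} Write $n=n_*(w)$. Then $w\ge|v|$ by \eqref{eq:maximiser}. The bound from \eqref{eq:rate} is $q+n^2b+n|v|+nw$, which increases in $|v|$. So it suffices to show that
\[ q+n_*(w)^2b+2wn_*(w)\le0\qquad\text{when }|v|=w\in[2/5,1] . \]
For fixed $w$, both $n_*(w)$ and $b$ are non-negative, non-increasing affine functions of $k$. Hence the left side is convex in $k$. It vanishes at $k=0$. At $k=1/2$, with $j=1.4-w$, the inequality follows from
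\[ \tfrac12(1-w)(1+w^2)j^2+2wj\le1+\frac{w(1-w)}{1+w^2} . \]
For $w\ge0.6$ this holds because $2wj\le0.98$ and $\frac12(1+w^2)j^2\le0.44\le w/(1+w^2)$. For $0.4\le w\le0.6$ we have $(1-w)(1+w^2)\le0.7j$. The left side is then at most $0.35j^3+2j(1.4-j)\le1.16$, and the right side is at least $1.17$.

\textbf{Running frame.} Put $w=|\xi|\le2/3$ and $z=1-w-n$. By \eqref{eq:maximiser} we have $n\le n_*(w)$, that is,
\[ z\ge z_*:=\theta(1-w)(w-\tfrac25)_+ . \]
By \eqref{eq:rate} and \eqref{eq:identity},
\begin{equation}\label{eq:deep}
D^-(I+\eta+V^{\varphi_1})\le-(1+w)z+(w+z)a-\frac{a^2}{\beta b} .
\end{equation}
Since $0\le a\le1$, the right side is non-increasing in $z$.

Suppose $w\le1/2$. Using $v^2=w^2/(1-\eps)$, we find
\[ \frac a{\beta b}=-q+\frac\eps\beta\ge\frac{1-v^2}{1+v^2}+\eps\ge\frac{1-w^2}{1+w^2}\ge w . \]
So the right side of \eqref{eq:deep} is non-positive already for $z=0$.

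Suppose $1/2\le w\le2/3$. Then $z_*\le0.09$, and $|v|\le2/3$ gives $\beta b\le\frac{13}{18}\theta$. Setting $z=z_*$ and maximising over $a$, we bound the right side of \eqref{eq:deep} by
\[ \theta\Big[\tfrac{13}{72}(w+0.09)^2-(1-w^2)(w-\tfrac25)\Big] . \]
The bracket is convex on $[1/2,2/3]$ and negative at both endpoints.
\end{proof}

The term $\beta\delta/32$ in Lemma \ref{le:block} will be absorbed by the decrease of $\eta$, through the inequality
\begin{equation}\label{eq:drop}
\eta(1+\delta)-\eta\big(1+\tfrac57\delta\big)\ge\frac{\beta\delta}{32}-\frac\beta{100},\qquad 0\le\delta\le\frac{21}{8} .
\end{equation}
This is trivial for $\delta\le0.32$. In general the left side is at least $\beta\delta/7$ times the minimum of $w/(1+w)^2$ over $w\in[5\delta/7,\delta]$. That minimum is at least $0.15$ for $0.32\le\delta\le1$, and at least $0.199$ for $1\le\delta\le21/8$. In both cases \eqref{eq:drop} follows.

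\subsection{Proof of the derivative estimate}

\begin{proof}[Proof of Proposition \ref{pr:main}]
Call a connected component of $\{s\mid |v(s)|<1\}$ a \emph{passage} if it contains a zero of $v$. By uniform continuity there are finitely many passages, and the first one starts at $s_0$. Their complement consists of closed intervals, which we call \emph{blocks}. On each block $v$ has constant sign. Since $I$ is non-increasing on passages, it suffices to bound $I$ on blocks.

The problem is invariant under the reflection $(u,x,v)\mapsto(-u,-x,-v)$. We prove the following by induction over the blocks. If a block starts at time $s_2$, and we reflect so that $v(s_2)=1$, then there is a frame at time $s_2$ with $1\le R(s_2)\le29/8$ and
\begin{equation}\label{eq:induction}
(I+\eta+W)(s_2)\le1-0.056\,\beta .
\end{equation}
Letting this frame run, Lemma \ref{le:block} then gives $I\le2$ on the block, as required.

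Note that if we start a frozen frame at its base time $s_*$, then $L_{s_*}(n)=nv(s_*)$. Since $\varphi_1(n)\le n-n^2/2$, this gives
\begin{equation}\label{eq:fresh}
V^{\varphi_1}(s_*)\le\tfrac12(1+v(s_*))^2 .
\end{equation}
For the first block, use the frozen frame with base time $s_0$. By Lemma \ref{le:passage}, \eqref{eq:compare}, and \eqref{eq:fresh}, the left side of \eqref{eq:induction} is at most $0.536$.

Now let $(s_1,s_2)$ be a passage between two blocks, with $v(s_2)=1$, and assume the claim for the earlier block. By Lemma \ref{le:block}(i) we have $I(s_1)\le1$.

\textbf{Case 1:} $\min_{[s_1,s_2]}v\le-2/3$. Let $s_*$ be the first time in $[s_1,s_2]$ with $v\le-2/3$, and start a frozen frame with this base time. Either $s_*=s_1$ and $v(s_*)=-1$, or $v(s_1)=1$ and $v(s_*)=-2/3$. In the latter case $I(s_*)\le1-1/18$ by Lemma \ref{le:loss}(a). In both cases \eqref{eq:fresh} gives $(I+V^{\varphi_1})(s_*)\le1$.

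On $[s_*,s_2]$ the function $v$ crosses from $-2/5$ to $1$. Lemmas \ref{le:passage} and \ref{le:loss}(d) give
\[ (I+V^{\varphi_1})(s_2)\le1-0.056\,\beta-0.036\,\theta . \]
Since $\eta=0$, \eqref{eq:induction} follows from \eqref{eq:compare}.

\textbf{Case 2:} $\min_{[s_1,s_2]}v>-2/3$. Then $v(s_1)=1$, so the two blocks have the same sign. Keep the frame of the earlier block, and set $R(s_1)=1+\delta$ as in Lemma \ref{le:block}(ii). Then
\[ (I+\eta+W)(s_1)\le1-0.056\,\beta+\frac\beta{16}+\frac{\beta\delta}{32} . \]
On $[s_1,s_2]$, let the frame run until $R$ reaches $1$, and freeze it from then on. Since $b\le1$, we have $(R-1)'\le-2(R-1)$.

If $v$ takes the value $-2/5$ in the passage, let $\tilde s$ be the first such time and let $\varphi=\varphi_1$. Otherwise let $\tilde s=s_2$ and $\varphi=\varphi_0$. By Lemma \ref{le:crossing}(iii) we have $R(\tilde s)\le1+5\delta/7$. Apply Lemma \ref{le:passage}(i) on $[s_1,\tilde s]$, and both parts of that lemma on $[\tilde s,s_2]$. It follows that over the passage, $I+\eta+V^\varphi$ decreases by at least
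\[ \eta(1+\delta)-\eta\big(1+\tfrac57\delta\big)+\int_{s_1}^{s_2}H(v)\,ds . \]

Before its first zero, $v$ crosses from $1/2$ to $0$. Afterwards it crosses from $0$ to $1$, and if $\varphi=\varphi_1$ it crosses from $-2/5$ to $1$. In the latter case the term $0.036\,\theta$ in Lemma \ref{le:loss}(d) cancels the one in \eqref{eq:compare}. So in either case Lemma \ref{le:loss} and \eqref{eq:drop} give
\[ (I+\eta+W)(s_2)\le1-0.056\,\beta+\beta\Big(\frac1{16}+\frac1{100}-0.0176-0.056\Big) . \]
The last bracket is negative, which proves \eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:map}]
By \eqref{eq:derivative} and Proposition \ref{pr:main}, we have $|\hat f_t'(iy)|\le e^{4k}(y/Y_t)^{1-2k}$. Here $k\le1/2$, and $Y_t^2\ge y^2+t/2$ by Lemma \ref{le:apriori}.
\end{proof}

\section{Regularity of the trace}
\label{se:trace}

\subsection{The H\"older estimate}

We pass from Theorem \ref{th:map} to the trace by the usual distortion argument (cf.\ \cite{JVL,RTZ}).

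Let $0\le t_1<t_2\le1$ and $y=\sqrt{t_2-t_1}$. Then $\gamma(t_2)=\hat f_{t_1}(w)$, where $w$ is the tip at time $y^2$ of the trace driven by $\lambda(t_1+\cdot)-\lambda(t_1)$. By \eqref{eq:hull} we have $|\Re w|\le\sigma y$ and $\Im w\le2y$. Letting the starting height tend to $0$ in Lemma \ref{le:apriori} gives $\Im w\ge y/\sqrt2$.

So $w$ lies within bounded hyperbolic distance of $iy$. Koebe's distortion theorem and Theorem \ref{th:map} now yield
\[ |\gamma(t_2)-\gamma(t_1)|\lesssim y|\hat f_{t_1}'(iy)|+\int_0^y|\hat f_{t_1}'(ir)|\,dr\lesssim y\left(\frac{y}{\sqrt{y^2+t_1}}\right)^{2\alpha-1}=t_2^{1/2-\alpha}(t_2-t_1)^\alpha . \]
This is the estimate in Theorem \ref{th:trace}.

\subsection{Optimality}

The extremal example is known \cite{LMR,SSV}, and we include the short computation. Let $0<\sigma<4$, $k=\sigma^2/16$, and $\lambda(t)=\sigma\sqrt{1-t}$, so that $\|\lambda\|_{1/2}=\sigma$. The point $z=2(\sqrt k+i\sqrt{1-k})$ satisfies $z(\sigma-z)=4$. The Loewner equation therefore gives
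\[ g_t(z)=z\sqrt{1-t},\qquad |g_t'(z)|=(1-t)^{k-1/2} . \]
This solution meets the driving function exactly at time $1$. Since the trace is simple, $z=\gamma(1)$. The conformal radius of $\bbH\setminus\gamma[0,t]$ at $z$ is $2\Im g_t(z)/|g_t'(z)|$, so Koebe's $1/4$ theorem implies
\[ |\gamma(1)-\gamma(t)|\ge\frac{\Im g_t(z)}{2|g_t'(z)|}=\sqrt{1-k}\,(1-t)^{1-\sigma^2/16} . \]
Hence no exponent larger than $1-\sigma^2/16$ is possible, which completes the proof of Theorem \ref{th:trace}.

\begin{proof}[Proof of Corollary \ref{co:threshold}]
For $\sigma\le2\sqrt2$ we have $\alpha\ge1/2$, so the bound in Theorem \ref{th:trace} is at most $C(t_2-t_1)^{1/2}$. For $2\sqrt2<\sigma<4$ we have $1-\sigma^2/16<1/2$, and the trace of $\sigma\sqrt{1-t}$ is not $1/2$-H\"older.
\end{proof}

\end{document}
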